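\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Nor}{Nor}
\newcommand{\dhom}{d_{\mathrm{Hom}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sphere}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\cH}{\check{H}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{MR}{Main Result}

\title{A short proof of the $C^0$-continuity of the normal cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohen-Steiner and Commaret recently proved the following. If smooth domains of $\R^d$ converge to a compact set $X$, either acyclically or in the homotopy distance, and if their normal cycles have bounded mass, then $X$ has a normal cycle, which is the limit of theirs. We give a simpler proof of this theorem in its full generality. In place of persistence diagrams and their structure and stability theory, it uses two inequalities between Betti numbers and the dominated convergence theorem.
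\end{abstract}

\section{Introduction}

The normal cycle, introduced by Wintgen \cite{Win82} and Z\"ahle \cite{Zah86}, is an integral current that plays the role of the unit normal bundle for a singular subset of $\R^d$. It determines in particular the curvature measures of Federer \cite{Fed59}. Fu \cite{Fu94} showed that it is characterized among Legendrian cycles by the Euler characteristics of the intersections of the set with half-spaces. This led him to a general scheme for proving that normal cycles of bounded mass converge \cite{Fu93,Fu94}: extract a limit by compactness, then identify it by means of Euler characteristics.

The difficulty lies in the identification. Cohen-Steiner and Commaret \cite{CC26}, following their work on intrinsic volumes \cite{CC24}, carried it out for the two notions of convergence below, neither of which involves tangent spaces. As in their paper, homology means \v{C}ech homology over a fixed, arbitrary field.

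\begin{definition}[Homotopy distance]
An \emph{$\eps$-homotopy equivalence} between compact sets $X,Y\subset\R^d$ is a pair of continuous maps $f:X\to Y$ and $g:Y\to X$ such that:
\begin{itemize}
\item $f$ and $g$ move each point by at most $\eps$;
\item $g\circ f$ and $f\circ g$ are homotopic to the identities of $X$ and $Y$, through self-maps that move each point by at most $2\eps$.
\end{itemize}
The infimum of the $\eps>0$ for which such a pair exists is denoted by $\dhom(X,Y)$.
\end{definition}

\begin{definition}[Acyclic convergence]
An \emph{$\eps$-acyclic relation} between compact sets $X,Y\subset\R^d$ is a closed set $A\subset X\times Y$ such that:
\begin{itemize}
\item $\|x-y\|\le\eps$ for all $(x,y)\in A$;
\item every fiber of the projections $A\to X$ and $A\to Y$ has the homology of a point.
\end{itemize}
Compact sets $X_n$ \emph{converge acyclically} to $X$ if they admit $\eps_n$-acyclic relations with $X$, where $\eps_n\to0$.
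\end{definition}

By a \emph{smooth domain} we mean a compact $d$-dimensional smooth submanifold with boundary of $\R^d$. The purpose of this note is to give a new proof of the main theorem of \cite{CC26}.

\begin{MR}[Cohen-Steiner and Commaret]
Suppose that smooth domains $X_n$ converge to a compact set $X\subset\R^d$, acyclically or in the homotopy distance, and that the masses of the normal cycles $N_{X_n}$ are bounded. Then $X$ has a normal cycle $N_X$, and $N_{X_n}\to N_X$ in the flat norm.
\end{MR}

The only earlier proof we know is the original one. It decomposes the persistence modules of the height functions on $X$ into intervals and bounds the number of these intervals. It then compares Euler characteristics through the isometry theorem of persistence theory and the $\chi$-averaging lemma of \cite{CC24}. Two further steps establish the measurability of the limit and pass to the limit in the slices of the currents.

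We need none of these steps. Cut $X$ by a half-space, cut $X_n$ by the same half-space enlarged by $\eps_n$, and let $b$ and $b_n$ be the $i$-th Betti numbers of the two pieces. We show that
\[
b\le\liminf_{n\to\infty} b_n \qquad\text{and}\qquad b_n\le b+e_n,
\]
where $e_n$ counts the critical points of the height function of $X_n$ in a slab of width $2\eps_n$. The integral of $e_n$ over all half-spaces is $O(\eps_n)$. Along a subsequence with $\sum\eps_n<\infty$, the function $\sum e_n$ is therefore integrable, so that $b_n\to b$ almost everywhere and the convergence is dominated. This suffices to identify the limit current by testing it against smooth forms. The original argument gives in passing a linear rate for the $L^1$ convergence of Euler characteristics; that rate is not part of the theorem, and we do not pursue it.

We keep Fu's scheme, and we owe to \cite{CC26} the idea of comparing the sublevel sets of height functions in \v{C}ech homology while bounding their critical points by the mass. In particular, Lemma~\ref{lem:rank} is a weak form of the interleaving lemma of that paper; we prove it in full. Bounding Betti numbers by ranks of inclusions is a standard device of homology inference \cite{Rob99,CEH07}, and the right continuity of such ranks in \v{C}ech homology appears in \cite{CDF09}. Our contribution is the domination argument of Lemma~\ref{lem:betti} and its use in place of persistence diagrams. The results we quote are stated in Sections~\ref{sec:currents} and~\ref{sec:morse}, and all of them are also used in \cite{CC26}.

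\section{Currents and normal cycles}\label{sec:currents}

We refer to \cite[Chapter 4]{Fed69} for integral currents, their mass $M$ and the flat norm. Points of $\R^d\times\Sphere^{d-1}$ are written $(x,u)$, the projection $(x,u)\mapsto u$ is denoted by $\pi$, and $\Omega$ is the volume form of $\Sphere^{d-1}$. For $(\nu,t)\in\Sphere^{d-1}\times\R$ and $Z\subset\R^d$, we put
\[
H_{\nu,t}\coloneqq\{x\in\R^d:\scal{x}{\nu}\le t\},\qquad Z^\nu_t\coloneqq Z\cap H_{\nu,t}.
\]

A \emph{Legendrian cycle} is a compactly supported integral $(d-1)$-current $T$ on $\R^d\times\Sphere^{d-1}$ such that $\partial T=0$ and $T(\alpha\wedge\psi)=0$ for every form $\psi$, where $\alpha=\sum_i u_i\diff x_i$. Flat convergence implies convergence on each smooth form, so both conditions pass to flat limits. The Federer--Fleming theorem thus takes the following form.

\begin{theorem}[Compactness {\cite[4.2.17]{Fed69}}]\label{th:compact}
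A sequence of Legendrian cycles of bounded mass, supported in a fixed compact set, has a subsequence converging in the flat norm to a Legendrian cycle.
\end{theorem}

Let $T$ be a Legendrian cycle. For almost every $u$, the \emph{slice} $\langle T,\pi,u\rangle$ is a finite integer combination of Dirac masses on $\R^d\times\{u\}$. It depends measurably on $u$, its mass is an integrable function of $u$, and
\begin{equation}\label{eq:slice}
T(F\,\pi^*\Omega)=\int_{\Sphere^{d-1}}\langle T,\pi,u\rangle(F)\diff u
\end{equation}
for every smooth function $F$ \cite[Section 4.3]{Fed69}. We set
\[
\iota_T(\nu,t)\coloneqq\langle T,\pi,-\nu\rangle\big(H_{\nu,t}\times\Sphere^{d-1}\big).
\]
This function is measurable in $\nu$, right continuous in $t$, and bounded in absolute value by the mass of the slice. It is therefore locally integrable on $\Sphere^{d-1}\times\R$.

As in \cite{CC26}, normal cycles are defined by Fu's theorem.

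\begin{theorem}[Uniqueness {\cite[Section 3]{Fu94}, \cite[Chapter 9]{RZ19}}]\label{th:unique}
Given a compact set $X\subset\R^d$, at most one Legendrian cycle $T$ satisfies
\[
\iota_T(\nu,t)=\chi(X^\nu_t)\quad\text{for almost every }(\nu,t)\in\Sphere^{d-1}\times\R.
\]
When it exists, this cycle is the \emph{normal cycle} $N_X$ of $X$.
\end{theorem}

The integrals of $\iota_T$ against test functions are values of $T$ on smooth forms. Indeed, for $\varphi\in C^\infty_c(\Sphere^{d-1}\times\R)$, let
\[
F_\varphi(x,-\nu)\coloneqq\int_{\scal{x}{\nu}}^{\infty}\varphi(\nu,t)\diff t,
\qquad \omega_\varphi\coloneqq F_\varphi\,\pi^*\Omega.
\]
Summing over the Dirac masses of a slice gives $\langle T,\pi,-\nu\rangle(F_\varphi)=\int_\R\varphi(\nu,t)\,\iota_T(\nu,t)\diff t$, so that \eqref{eq:slice} becomes
\begin{equation}\label{eq:test}
T(\omega_\varphi)=\iint\varphi(\nu,t)\,\iota_T(\nu,t)\diff t\diff\nu.
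\end{equation}

\section{\v{C}ech homology and Morse theory}\label{sec:morse}

For a compact set $Z\subset\R^d$, let $\beta_i(Z)\in\N\cup\{\infty\}$ be the dimension of $\cH_i(Z)$. The Euler characteristic $\chi(Z)=\sum_i(-1)^i\beta_i(Z)$ is defined when $\sum_i\beta_i(Z)$ is finite. For compact sets $Z\subset Z'$, let $r_i(Z,Z')$ be the rank of the map $\cH_i(Z)\to\cH_i(Z')$ induced by the inclusion.

\v{C}ech homology is homotopy invariant, and agrees with singular homology on compact sets having the homotopy type of a finite CW complex. We use two more of its properties.

\begin{proposition}[Vietoris--Begle {\cite{Beg50}}]\label{prop:vb}
If every fiber of a continuous map between compact metric spaces has the homology of a point, then the map induces isomorphisms in \v{C}ech homology.
\end{proposition}

\begin{proposition}[Continuity {\cite[Chapter X]{ES52}}]\label{prop:cech}
The \v{C}ech homology of the intersection of a nested family of compact sets is the inverse limit of their \v{C}ech homologies.
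\end{proposition}

By Proposition~\ref{prop:cech}, the kernels of the maps $\cH_i(Z^\nu_t)\to\cH_i(Z^\nu_{t+\delta})$, for $\delta>0$, have zero intersection. They are nested, so any finite-dimensional subspace of $\cH_i(Z^\nu_t)$ is mapped injectively once $\delta$ is small enough. Hence, in $\N\cup\{\infty\}$,
\begin{equation}\label{eq:right}
\lim_{\delta\to0^+}r_i(Z^\nu_t,Z^\nu_{t+\delta})=\beta_i(Z^\nu_t).
\end{equation}

Now let $Y$ be a smooth domain. Its normal cycle is integration over the manifold $\Nor(Y)$ of pairs $(x,u)$, where $x\in\partial Y$ and $u$ is the outward unit normal at $x$. For an interval $I$, let
\[
c_Y(\nu,I)\coloneqq\#\{x:(x,-\nu)\in\Nor(Y),\ \scal{x}{\nu}\in I\}
\]
be the number of critical points of the height function $\scal{\cdot}{\nu}$ on $Y$ with value in $I$. Since $\pi$ is $1$-Lipschitz, the area formula \cite[3.2.22]{Fed69} gives, as in \cite{CL57,CC26},
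\begin{equation}\label{eq:mass}
\int_{\Sphere^{d-1}}c_Y(\nu,\R)\diff\nu\le\mathcal H^{d-1}(\Nor(Y))=M(N_Y).
\end{equation}

Call $(\nu,t)$ \emph{generic} for $Y$ if $\pm\nu$ are regular values of the Gauss map of $\partial Y$ and the hyperplane $\partial H_{\nu,t}$ is nowhere tangent to $\partial Y$. By Sard's theorem, almost every pair is generic. The following is classical Morse theory on a manifold with boundary; see \cite[Section 1]{Lau11}, or \cite{Fu89,Com24} for more general versions.

\begin{proposition}[Cell attachment for height functions]\label{prop:morse}
If $(\nu,t)$ is generic for $Y$, then $Y^\nu_t$ has the homotopy type of a finite CW complex with $c_Y(\nu,(-\infty,t])$ cells, all of dimension less than $d$. If $s<t$ and $(\nu,s)$ is generic too, then up to homotopy the inclusion $Y^\nu_s\subset Y^\nu_t$ is the attachment of $c_Y(\nu,(s,t])$ cells.
\end{proposition}

By the exact sequence of a pair, attaching $k$ cells induces a map in homology whose cokernel has dimension at most $k$. For such $\nu,s,t$, we therefore have
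\begin{align}
\beta_i(Y^\nu_t)&\le c_Y(\nu,\R),\label{eq:morse1}\\
\beta_i(Y^\nu_t)&\le r_i(Y^\nu_s,Y^\nu_t)+c_Y(\nu,(s,t]).\label{eq:morse2}
\end{align}

\section{Continuity of normal cycles}

Say that two compact sets are \emph{$\eps$-close} if there is an $\eps$-homotopy equivalence or an $\eps$-acyclic relation between them. This notion is symmetric. Under either hypothesis of the Main Result, after discarding finitely many terms, $X_n$ is $\eps_n$-close to $X$ for some positive $\eps_n\to0$.

The topological information we draw from closeness is a single inequality.

\begin{lemma}[Comparison of sublevel sets]\label{lem:rank}
If $X$ and $Y$ are $\eps$-close, then for all $\nu$, $t$ and $i$,
\[
r_i(X^\nu_{t-\eps},X^\nu_{t+\eps})\le\beta_i(Y^\nu_t).
\]
\end{lemma}

\begin{proof}
We show that the map $\cH_i(X^\nu_{t-\eps})\to\cH_i(X^\nu_{t+\eps})$ factors through $\cH_i(Y^\nu_t)$.

An $\eps$-homotopy equivalence restricts to maps
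\[
X^\nu_{t-\eps}\xrightarrow{\ f\ }Y^\nu_t\xrightarrow{\ g\ }X^\nu_{t+\eps}.
\]
The homotopy from the identity to $g\circ f$ moves points by at most $2\eps$, so it keeps $X^\nu_{t-\eps}$ inside $X^\nu_{t+\eps}$. The composite above is thus homotopic to the inclusion.

For an $\eps$-acyclic relation $A$, with projections $p:A\to X$ and $q:A\to Y$, we have inclusions of compact sets
\[
p^{-1}(X^\nu_{t-\eps})\subset q^{-1}(Y^\nu_t)\subset p^{-1}(X^\nu_{t+\eps}).
\]
The maps $p$, $q$, $p$ send these three sets onto $X^\nu_{t-\eps}$, $Y^\nu_t$, $X^\nu_{t+\eps}$ respectively, and the fibers of these restrictions are whole fibers of $p$ or $q$. By Proposition~\ref{prop:vb}, they induce isomorphisms in homology. Since $p$ commutes with inclusions, this gives the factorization.
\end{proof}

We now apply this inequality once in each direction.

\begin{lemma}[Dominated convergence of Betti numbers]\label{lem:betti}
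Let $X$ be compact, and let $X_n$ be smooth domains that are $\eps_n$-close to $X$. Assume that $\sum_n\eps_n<\infty$ and that $M(N_{X_n})\le\Lambda<\infty$ for all $n$. Then there is a locally integrable function $G$ on $\Sphere^{d-1}\times\R$ such that, for almost every $(\nu,t)$ and every $i$,
\[
\sup_n\beta_i\big((X_n)^\nu_{t+\eps_n}\big)\le G(\nu,t)
\qquad\text{and}\qquad
\lim_{n\to\infty}\beta_i\big((X_n)^\nu_{t+\eps_n}\big)=\beta_i(X^\nu_t).
\]
\end{lemma}

\begin{proof}
Put
\[
c(\nu)\coloneqq\liminf_{n\to\infty}c_{X_n}(\nu,\R),\qquad
e_n(\nu,t)\coloneqq c_{X_n}\big(\nu,(t-\eps_n,t+\eps_n]\big).
\]
By \eqref{eq:mass} and Fatou's lemma, $\int c\diff\nu\le\Lambda$. A given critical point is counted in $e_n(\nu,t)$ for $t$ in an interval of length $2\eps_n$, so \eqref{eq:mass} also gives $\iint e_n\diff t\diff\nu\le2\Lambda\eps_n$. Hence the function
\[
G(\nu,t)\coloneqq c(\nu)+\sum_n e_n(\nu,t)
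\]
is locally integrable.

For almost every $(\nu,t)$, the value $G(\nu,t)$ is finite and, for all $n$, both pairs $(\nu,t\pm\eps_n)$ are generic for $X_n$. Fix such a $(\nu,t)$ and a degree $i$, and write $b=\beta_i(X^\nu_t)$ and $b_n=\beta_i((X_n)^\nu_{t+\eps_n})$. Using \eqref{eq:right}, Lemma~\ref{lem:rank} at height $t+\eps_n$, and \eqref{eq:morse1} in turn, we get
\[
b=\lim_{n\to\infty}r_i(X^\nu_t,X^\nu_{t+2\eps_n})\le\liminf_{n\to\infty}b_n\le c(\nu).
\]
Using \eqref{eq:morse2}, then Lemma~\ref{lem:rank} with the two sets exchanged, we get
\[
b_n\le r_i\big((X_n)^\nu_{t-\eps_n},(X_n)^\nu_{t+\eps_n}\big)+e_n(\nu,t)\le b+e_n(\nu,t).
\]
Together these give $b_n\le G(\nu,t)$. They also give $b_n\to b$, because the finiteness of $G(\nu,t)$ forces $e_n(\nu,t)\to0$.
\end{proof}

The next statement contains both cases of the Main Result.

\begin{theorem}[Continuity of normal cycles]\label{th:main}
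Let $X\subset\R^d$ be compact, and let $X_n$ be smooth domains that are $\eps_n$-close to $X$, with $\eps_n\to0$. If $\sup_nM(N_{X_n})<\infty$, then $X$ has a normal cycle, and $N_{X_n}\to N_X$ in the flat norm.
\end{theorem}

\begin{proof}
Each $X_n$ lies within distance $\eps_n$ of $X$, so the cycles $N_{X_n}$ are supported in a fixed compact set. By Theorem~\ref{th:compact}, any subsequence has a further subsequence along which $\sum\eps_n<\infty$ and $N_{X_n}$ converges in the flat norm to a Legendrian cycle $T$. We work along the latter.

By Proposition~\ref{prop:morse}, for almost every $(\nu,t)$ the sets $(X_n)^\nu_{t+\eps_n}$ have no homology in degrees $i\ge d$. Lemma~\ref{lem:betti} then shows that, almost everywhere, $\chi(X^\nu_t)$ is defined and
\[
\chi\big((X_n)^\nu_{t+\eps_n}\big)\to\chi(X^\nu_t),\qquad
\big|\chi\big((X_n)^\nu_{t+\eps_n}\big)\big|\le d\cdot G(\nu,t).
\]
The function $\chi((X_n)^\nu_t)$ agrees almost everywhere with $\iota_{N_{X_n}}(\nu,t)$, so it is measurable. Hence $\chi(X^\nu_t)$ is measurable and locally integrable.

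Let $\varphi\in C^\infty_c(\Sphere^{d-1}\times\R)$. By \eqref{eq:test}, a translation in $t$, and dominated convergence,
\begin{align*}
\iint\varphi\,\iota_T\diff t\diff\nu=T(\omega_\varphi)
&=\lim_{n\to\infty}N_{X_n}(\omega_\varphi)\\
&=\lim_{n\to\infty}\iint\varphi(\nu,t+\eps_n)\,\chi\big((X_n)^\nu_{t+\eps_n}\big)\diff t\diff\nu\\
&=\iint\varphi(\nu,t)\,\chi(X^\nu_t)\diff t\diff\nu.
\end{align*}
As $\varphi$ is arbitrary, $\iota_T(\nu,t)=\chi(X^\nu_t)$ almost everywhere. By Theorem~\ref{th:unique}, $T$ is the normal cycle of $X$, and does not depend on the subsequences chosen. Every subsequence of $N_{X_n}$ thus has a further subsequence converging to $N_X$, so the whole sequence converges to $N_X$.
\end{proof}

\begin{remark}[Nonsmooth approximating sets]
The smoothness of $X_n$ entered only through two facts: $N_{X_n}$ is integration over the unit normal bundle, and Proposition~\ref{prop:morse} holds outside a null set of pairs $(\nu,t)$. Both facts are known for two larger classes:
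\begin{itemize}
\item compact sets of positive reach \cite{Zah86,Fu89}, which include compact smooth submanifolds of any dimension;
\item compact Lipschitz domains for which the closure of the complement has positive reach \cite[Example 9.10]{RZ19}, \cite{Com24}.
\end{itemize}
The same proof therefore gives Theorem~\ref{th:main} for such $X_n$. This is the extension that \cite{CC26} derives from the same sources and applies to definable sets.
\end{remark}

\end{document}
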